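# Angular freezing of wavepackets on Chern band lattices in a weak trap

Claude

*Autonomous unpublished manuscript*

## Abstract

According to the semiclassical equations of motion, a wavepacket in a Chern band circles a harmonic trap of strength $V_0$ with a period of order $1/V_0$. We test this prediction against the exact dynamics when the trap is made weaker while the force $F$ on the packet is held fixed. For every finite-range two-band lattice, including the Haldane model, and every $F$ outside a countable set, we prove that the orbit does not take place. The packet stays in an arbitrarily narrow angular sector up to times $\exp(c/\sqrt{V_0})$, whatever its initial angle, momentum and band occupancy. The cause is a dense set of lattice directions that act as mirrors for the Hall drift. For packets released along a lattice direction we also derive a closed two-band semiclassical formula, with an error bound, that holds for displacements much larger than the packet. Neither result uses a band projection or an expansion in the force.

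## I. Introduction

Lattices with Chern bands, of which the Haldane model [1] is the standard example, can be realized with cold atoms and probed through the motion of a localized cloud [2]. This motion is usually interpreted with semiclassical equations, in which the Berry curvature produces a velocity transverse to the force [3]. Since the atoms are normally confined, it matters how far these equations can be trusted in a trap.

Roy, Grushin, Moessner and Haque [4] examined this numerically for Gaussian packets placed off-center in a harmonic trap. They found that the short-time angular velocity is reproduced well by averaging the semiclassical velocity over the momentum distribution of the packet, provided one band dominates. Their scheme takes the exact solution as input and omits interband coherence. They asked whether it can be made predictive, how to include both bands, and what happens on trajectories long compared with the packet.

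Several partial answers are available. The semiclassical equations have been derived rigorously in the limit of vanishing force, for a bounded number of Bloch periods [5] and up to the Ehrenfest time [6]. Formal multiband versions also exist [7]. After projection onto one band, the trapped particle becomes a charge moving on the Brillouin torus in a magnetic field [8]. For that scalar problem at high energy, with a positivity condition on the field, Morin and Rivière proved that the eigenfunctions equidistribute [9]. Lechaux [10] recently obtained the corresponding dynamics. In the present language, the angular distribution rotates on the timescale $1/V_0$, and its average over longer times is uniform.

The closest work on the unprojected problem is that of Kolovsky, Grusdt and Fleischhauer [11]. Using numerics and classical analysis for a trapped Hofstadter lattice, they found orbits below a critical force and confinement to arcs above it. It is also known that interband tunneling creates avoided crossings between Wannier–Stark ladders [12] and generically spoils topological pumping at finite drive frequency [13–15]. Reference [16] is a related density theorem for $SU(2)$ cocycles. These arguments concern uniform driving. Genericity also does not settle the behavior of a given Hamiltonian, whose symmetries may protect crossings.

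Here we treat the full two-band problem with $V_0\to0$ at fixed force. This limit continues the comparison in Ref. [4] between tight and weak traps at equal force. Our main result is that the angle of every packet is frozen for exponentially long times. No critical force survives in this limit, and no genericity assumption on the Hamiltonian is needed. We also obtain a predictive two-band replacement for the extended semiclassics of Ref. [4].

Section II introduces the model and its Wannier–Stark bands, and Sec. III the semiclassical descriptions. Section IV states and proves the main result. Section V discusses its scope, and the Appendix contains the error estimate for Sec. III.

## II. Two-band lattices in a trap

### A. Model Hamiltonian

Let $H_0$ be a periodic Hermitian hopping Hamiltonian of finite range $a$. The unit cell has area $A_c$ and contains two sites, at $\boldsymbol\tau_1$ and $\boldsymbol\tau_2$. The Haldane model is of this form for all values of its parameters. We set $\hbar=1$.

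We Fourier transform using the true site positions $\mathbf r_l$, so that $\mathbf r=i\nabla_{\mathbf k}$ and $H_0$ becomes an analytic $2\times2$ matrix $h(\mathbf k)$. For a reciprocal lattice vector $\mathbf G$,

$$
\tilde\psi(\mathbf k+\mathbf G)=D_{\mathbf G}\tilde\psi(\mathbf k),\qquad h(\mathbf k+\mathbf G)=D_{\mathbf G}h(\mathbf k)D_{\mathbf G}^\dagger, \tag{1}
$$

where $D_{\mathbf G}=\mathrm{diag}(e^{-i\mathbf G\cdot\boldsymbol\tau_1},e^{-i\mathbf G\cdot\boldsymbol\tau_2})$. Matrix functions that transform like $h$ will be called covariant. The symbol $\int_{\mathbf k}$ denotes the average over the Brillouin zone.

### B. The trap

The state evolves under

$$
H=H_0+\tfrac12V_0\left(|\mathbf r|^2-R^2\right),\qquad R=F/V_0, \tag{2}
$$

where a constant has been subtracted. The packet starts near the circle $|\mathbf r|=R$, on which the force has magnitude $F$. We hold $F$ fixed, so a weak trap means large $R$. The polar angle is $\theta$.

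Positive constants $c,C$ may change from line to line. They never depend on $V_0$ or on where the trap center lies within the unit cell.

### C. Wannier–Stark bands

We call $\mathbf e=\mathbf G/|\mathbf G|$ a *lattice direction* if $\mathbf G$ is a primitive reciprocal vector. These directions are countable and dense, and the axis used in Ref. [4] is one of them. Let $\mathbf n$ be $\mathbf e$ rotated by $\pi/2$, and write

$$
\mathbf r=(R+x)\mathbf e+y\mathbf n,\qquad \mathbf k=s\mathbf e+\kappa\mathbf n .
$$

Complete $\mathbf G$ to a basis $(\mathbf G,\mathbf G')$ with $b=\mathbf n\cdot\mathbf G'>0$. The lattice rows perpendicular to $\mathbf e$ have spacing $d=2\pi/|\mathbf G|$, and

$$
b=2\pi d/A_c. \tag{3}
$$

The Hamiltonian splits exactly as

$$
H=K+\tfrac12V_0(x^2+y^2),\qquad K=H_0+Fx. \tag{4}
$$

We take $R\mathbf e$ as the origin of the Fourier transform. At fixed $\kappa$, we then have $K=h+iF\partial_s$ with boundary condition (1). Put $\lambda=1/F$ and define

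$$
\partial_sU=i\lambda hU,\quad U(0,\kappa)=1,\qquad M(\lambda,\kappa)=D_{\mathbf G}^\dagger U(|\mathbf G|,\kappa). \tag{5}
$$

Solutions of $Ku=Eu$ have the form $u(s)=e^{-i\lambda Es}U(s,\kappa)u(0)$. Hence $E$ lies in the spectrum of $K$ exactly when $e^{2\pi iE/Fd}$ is an eigenvalue of $M$ for some $\kappa$. The spectrum has period $Fd$, and a change of origin only shifts it. By Eq. (1), $M(\lambda,\kappa+b)$ is unitarily equivalent to $M(\lambda,\kappa)$.

Rellich's theorem states that a unitary matrix depending analytically on one real variable has analytic eigenvalues and orthonormal eigenvectors, even through degeneracies [17]. This gives two analytic bands $E_j(\kappa)$, $\kappa\in\mathbb R$. Their eigenfunctions $u_j(s,\kappa)$ form an orthonormal basis of $\mathbb C^2$ at each $\mathbf k$. Fix the phases by $\int_0^{|\mathbf G|}\langle u_j|\partial_\kappa u_j\rangle ds=0$ and set

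$$
P_j=|u_j\rangle\langle u_j|,\qquad Z=i\sum_j|\partial_\kappa u_j\rangle\langle u_j| .
$$

These matrices do not depend on the remaining choices of constant phase and ladder rung. They are therefore covariant, except that translation by $\mathbf G'$ may exchange the labels $j$. In particular $P_j$, $Z$ and $E_j'$ are bounded together with all their derivatives.

For a matrix function $B(\mathbf k)$ let $\mathcal LB=i[K,B]=i[h,B]-F\partial_sB$, and let $v=\partial_\kappa h$ be the transverse velocity. Differentiating the eigenvalue equation gives $(v-E_j')u_j=-(K-E_j)\partial_\kappa u_j$. Thus

$$
\mathcal LP_j=0,\qquad v=\sum_jE_j'P_j+\mathcal LZ. \tag{6}
$$

A *crossing* is a value of $\kappa$ with $E_1-E_2\in Fd\,\mathbb Z$. If every $\kappa$ is a crossing, we take $E_1=E_2$, impose $\int\langle u_i|\partial_\kappa u_j\rangle ds=0$ for all $i,j$, and use $P_1=1$, $P_2=0$. Equation (6) still holds, and all terms below that involve $\partial_\kappa P_1$ are absent.

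Otherwise there are finitely many crossings per period, each of finite order. For small $\eta$, let $\zeta(\kappa)$ be a smooth $b$-periodic cutoff on the scale $\eta$, equal to 1 within $\eta$ of the crossings and to 0 beyond $2\eta$. There is a unique band-off-diagonal $S$, covariant under $\mathbf G$ and zero where $\zeta=1$, such that

$$
\mathcal LS=(1-\zeta)\,\partial_\kappa P_1 . \tag{7}
$$

Indeed, $\partial_\kappa P_1$ is off-diagonal, and $\mathcal L$ multiplies the Fourier mode $e^{imds}|u_1\rangle\langle u_2|$ by $i(E_1-E_2-Fdm)$. Where $\zeta\ne1$, these factors are bounded below by a power of $\eta$. So $S$ and any fixed number of its derivatives are $O(\eta^{-p})$ for some $p$.

## III. Semiclassical dynamics

For a band with dispersion $\mathcal E(\mathbf k)$ and Berry curvature $\Omega(\mathbf k)$, the point-particle equations [3,4] give

$$
\dot{\mathbf k}=-V_0\mathbf r,\qquad \dot\theta=\frac{(\mathbf r\times\nabla\mathcal E)_z}{|\mathbf r|^2}-V_0\Omega(\mathbf k).
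$$

The force $-V_0\mathbf r$ changes slowly while $\mathbf k$ sweeps the Brillouin zone. Classical averaging [18] therefore applies for times of order $1/V_0$, outside a set of initial data whose measure vanishes with $V_0$. It yields the mean angular velocity

$$
\overline{\dot\theta}=-V_0\int_{\mathbf k}\Omega=-\frac{V_0A_c\,\mathcal C}{2\pi}, \tag{8}
$$

where $\mathcal C$ is the Chern number. This is the encircling frequency of Refs. [8,11].

At finite force the Bloch bands are not conserved, and we use the Wannier–Stark bands instead. Put $\epsilon=\sqrt{V_0}$ and $\tau=\epsilon t$. Let $Y_j(\tau;\kappa)$ solve the pendulum equations

$$
\frac{d\kappa_j}{d\tau}=-Y_j,\qquad \frac{dY_j}{d\tau}=E_j'(\kappa_j),\qquad (\kappa_j,Y_j)|_{\tau=0}=(\kappa,0). \tag{9}
$$

Assign to each trajectory the weight $w_j(\mathbf k)=\tilde\psi(\mathbf k)^\dagger P_j(\mathbf k)\tilde\psi(\mathbf k)$, computed from the initial state.

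**Theorem 1.** *Fix $F>0$, a lattice direction $\mathbf e$, and $\tau_0>0$. Let $\psi$ be normalized, with $\|(x^2+y^2)\psi\|$ bounded independently of $V_0$. Let $f(Y)=Y$, or let $f$ be bounded with all its derivatives. Then, for some $c>0$ and all $0\le\tau\le\tau_0$,*

$$
\langle f(\epsilon y)\rangle_{t=\tau/\epsilon}=\sum_j\int_{\mathbf k}w_j(\mathbf k)\,f\big(Y_j(\tau;\kappa)\big)+O(\epsilon^c). \tag{10}
$$

*If there are no crossings, $c=1$.*

The proof is in the Appendix. It adapts Born–Oppenheimer reasoning [19] to Wannier–Stark bands. Scalar counterparts of Eq. (9) occur in Refs. [10,20].

For the angle used in Ref. [4], $\langle\theta\rangle=\arctan[\langle y\rangle/(R+\langle x\rangle)]$ measured from $\mathbf e$, we obtain

$$
\langle\theta\rangle=\frac{\epsilon}{F}\Big[\sum_j\int_{\mathbf k}w_jY_j+O(\epsilon^c)\Big].
$$

Evaluating this needs only the ordinary differential equations (5) and (9). It covers any band occupancy and displacements of order $\sqrt R$.

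Equation (6) also locates the interference oscillations. Spreading is at most ballistic, so Duhamel's formula gives $\|(e^{-iHt}-e^{-iKt})\psi\|\le CV_0(1+t)^3$. Hence

$$
\frac{d\langle y\rangle}{dt}=\sum_j\int_{\mathbf k}w_jE_j'+\frac{d}{dt}\langle\psi|e^{iKt}Ze^{-iKt}|\psi\rangle+O\big(V_0(1+t)^3\big).
$$

The second term contains the beats, at frequencies $E_i-E_j+Fdm$. It can dominate the velocity, but its time integral is bounded by $2\|Z\|$. This is why it does not appear in Eq. (10).

## IV. Comparison with the exact dynamics at long times

We now turn to the timescale of the orbit (8) and beyond. The projector onto the sites in a region $X$ is written $\mathbb 1_X$.

**Theorem 2.** *For each $H_0$ there is a countable set of forces outside which the following statements hold, for all sufficiently large $R$ and all $t$.*

*(a) For each $0<\delta<\pi$ there is a $c>0$ with this property. For any angle $\theta_0$, and any normalized $\psi$ supported in $\big||\mathbf r|-R\big|\le c\sqrt R$, $|\theta-\theta_0|\le\delta/2$,*

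$$
\big\|\mathbb 1_{|\theta-\theta_0|>\delta}\;e^{-iHt}\psi\big\|\le(1+|t|)\,e^{-c\sqrt R}. \tag{11}
$$

*(b) Let $\theta_0$ be the angle of a lattice direction $\mathbf e$, and let $0<\gamma<1/3$. There is a $c>0$ such that, for any normalized $\psi$ supported within $R^{1/3}$ of $R\mathbf e$,*

$$
\big\|\mathbb 1_{|\theta-\theta_0|>R^{-\gamma}}\;e^{-iHt}\psi\big\|\le(1+|t|)\exp\big(-cR^{(1-3\gamma)/2}\big). \tag{12}
$$

*For a given $\mathbf e$, the forces excluded in (b) can accumulate only at $F=0$.*

Three comments precede the proof.

- Gaussians of fixed width and arbitrary momentum are covered, since their tails outside the stated regions are smaller than the right-hand sides. Part (b) is the geometry of Ref. [4].
- Equation (8) predicts a period proportional to $R$. The exact packet stays in its sector for exponentially many such periods, even if it starts entirely in one Chern band.
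- The force becomes uniform across the initial packet as $R\to\infty$. The failure of Eq. (8) is thus distinct from the tidal distortion found in a tight trap in Ref. [4].

The proof has three steps. The Wannier–Stark bands do not wind. This opens spectral gaps in nearby directions, and each such gap blocks the passage around the trap.

### A. Absence of winding

When interband tunneling is neglected, a Wannier–Stark band climbs by $|\mathcal C|$ rungs per period of $\kappa$ [21]. The exact bands behave differently, even when they cross.

**Lemma 1.** *For each lattice direction, $E_j(\kappa+2b)=E_j(\kappa)$ for all $\lambda=1/F$ outside a set with no accumulation point in $\mathbb R$.*

*Proof.* We allow all real $\lambda$. From Eq. (5), $\det M=e^{2i\beta}$, where

$$
\beta=\text{const}+\frac\lambda2\int_0^{|\mathbf G|}\mathrm{tr}\,h\,ds
$$

is $b$-periodic in $\kappa$. The eigenphases $2\pi E_j/Fd$ equal $\beta\pm\alpha$. Here $\alpha$ is analytic in $\kappa$ at fixed $\lambda$, and

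$$
\cos\alpha=m_0(\lambda,\kappa)\equiv\tfrac12e^{-i\beta}\,\mathrm{tr}\,M .
$$

The function $m_0$ is real, jointly analytic, and $b$-periodic.

Two analytic solutions $\alpha$ differ only by a sign and a multiple of $2\pi$. So $\alpha(\kappa+b)=\pm\alpha(\kappa)+2\pi m$, and $\alpha(\kappa+2b)-\alpha(\kappa)=4\pi\nu$ with $\nu$ an integer. We show that $|\nu|$ is constant on a two-sided punctured neighborhood of every $\lambda_0$.

If $\nu\ne0$, then $m_0$ takes both values $\pm1$. Hence $\nu=0$ near any $\lambda_0$ at which $m_0$ is independent of $\kappa$. This includes $\lambda_0=0$.

At any other $\lambda_0$, the function $\Delta=1-m_0^2=\sin^2\alpha$ has finitely many zeros $\kappa_i$ in $[\kappa_0,\kappa_0+2b]$. We choose $\kappa_0$ not to be a zero. Surround the $\kappa_i$ by small disjoint intervals $J_i$. For $\lambda$ near $\lambda_0$, all zeros of $\Delta$ lie inside the $J_i$, and $m_0$ has a fixed sign on each $J_i$.

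Start with $\alpha(\kappa_0)\in(0,\pi)$. Between the $J_i$, the function $\alpha$ stays in one strip $(m\pi,(m+1)\pi)$. Inside $J_i$ it can meet only one multiple of $\pi$, selected by the sign of $m_0$. It emerges in the adjacent strip exactly when $N_i$ is odd, where $2N_i$ is the number of real zeros of $\Delta$ in $J_i$, counted with multiplicity. The parities of the $N_i$ therefore determine the final strip, and hence $\nu$.

By Weierstrass preparation, $\Delta$ near $(\lambda_0,\kappa_i)$ is a nonvanishing function times a monic polynomial in $\kappa$. The coefficients of this polynomial are real and analytic in $\lambda$, and all its roots tend to $\kappa_i$ as $\lambda\to\lambda_0$. Such polynomials factor uniquely, so we can write it as $Q_1^2Q_2$, with both factors monic and $Q_2$ square-free.

The discriminant of $Q_2$ is analytic and not identically zero. Thus $Q_2$ has simple roots for small $\lambda-\lambda_0\neq0$. None of them is real, because $\Delta\ge0$ cannot have a zero of odd order. So $N_i$ counts the real roots of $Q_1$. The nonreal roots come in conjugate pairs, which gives

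$$
N_i\equiv\deg Q_1\pmod 2
$$

on both sides of $\lambda_0$.

Hence $|\nu|$ is constant on a punctured neighborhood of each $\lambda_0$. That constant is a locally constant function of $\lambda_0\in\mathbb R$, and it vanishes at $\lambda_0=0$. It therefore vanishes everywhere. ∎

The exceptional set in Theorem 2 is the union of these sets of forces over all lattice directions.

### B. Gaps in a dense set of directions

We call a lattice direction a *mirror* if the spectrum of its operator $K$ has a gap of length at least $Fd/4$. The gap then repeats with period $Fd$.

**Lemma 2.** *Suppose the bands $E_j$ of the direction $\mathbf e$ are $2b$-periodic. Then every lattice direction $\mathbf e_*\ne\mathbf e$ sufficiently close to $\mathbf e$ is a mirror.*

*Proof.* Let $\mathbf e_*=\mathbf e\cos\vartheta+\mathbf n\sin\vartheta$. Starred quantities refer to $\mathbf e_*$ and unstarred ones to $\mathbf e$. Under $K_*$ the momentum follows $\mathbf k(t)=\mathbf k-F\mathbf e_*t$, and the spinor evolves with the propagator $\mathcal U(t)$ of $h(\mathbf k(t))$. Writing $B_t=\mathcal U^\dagger B(\mathbf k(t))\,\mathcal U$, we have

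$$
\frac{dB_t}{dt}=\big(\mathcal LB-F\sin\vartheta\,\partial_\kappa B\big)_t+O\big(\vartheta^2\|\partial_sB\|\big). \tag{13}
$$

In the time $T=2b/(F|\sin\vartheta|)$, the coordinate $\kappa$ moves through $2b$. The estimates below are uniform in the initial $\mathbf k$.

First take $B=P_1$. For $t\le T$,

$$
(P_1)_t-(P_1)_0=-F\sin\vartheta\int_0^t\big(\zeta\,\partial_\kappa P_1+\mathcal LS\big)_{t'}dt'+O(|\vartheta|).
$$

The term containing $\zeta$ contributes $O(\eta)$. By Eq. (13) with $B=S$, the term containing $\mathcal LS$ contributes $O(|\vartheta|\eta^{-p})$. Choosing $\eta=|\vartheta|^{1/(p+1)}$ shows that $(P_j)_t=(P_j)_0+o(1)$ as $\vartheta\to0$. This is the Born–Fock treatment of crossings [22].

Next, $v_*=v+O(|\vartheta|)$. By Eq. (13), the average of $(\mathcal LZ)_t$ over $[0,T]$ is $O(|\vartheta|)$. Equation (6) then gives

$$
\frac1T\int_0^T(v_*)_t\,dt=\sum_j(P_j)_0\,\frac1T\int_0^TE_j'(\kappa(t))\,dt+o(1).
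$$

The integrals on the right vanish because $E_j$ is periodic. The left side thus has norm at most some $\bar v(\vartheta)$ that tends to zero with $\vartheta$.

Now apply Eq. (6) to the direction $\mathbf e_*$. It shows that $E_{*j}'$ is the long-time average of $\langle u_{*j}|(v_*)_t|u_{*j}\rangle$. Cutting the time axis into intervals of length $T$ gives $|E_{*j}'|\le\bar v$.

Modulo $Fd_*$, the spectrum of $K_*$ is therefore covered by two intervals. By Eq. (3), each has length at most

$$
\bar v\,b_*=\frac{2\pi\bar v}{FA_c}\,Fd_* .
$$

For small $|\vartheta|$ this is at most $Fd_*/4$, however small $d_*$ may be. The complement then consists of at most two intervals of total length at least $Fd_*/2$. One of them is the required gap. ∎

For nonexceptional $F$, Lemmas 1 and 2 show that the mirrors are dense.

### C. Confinement between two mirrors

We use a version of the Combes–Thomas estimate [23]. Suppose that $\|(H-E)f\|\ge g\|f\|$ for all $f$ supported in a region $\mathcal D$, and that $\varphi$ is a normalized eigenfunction with energy $E$. If $X$ lies at distance at least $z$ from the complement $\mathcal D^c$, then

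$$
\|\mathbb 1_X\varphi\|\le2e^{-\Gamma z},\qquad\Gamma=\min(1,g/2C_0), \tag{14}
$$

where $C_0$ depends only on $H_0$.

To see this, let $\Phi=\Gamma\min[\mathrm{dist}(\mathbf r,\mathcal D^c),z]$ and $f=(e^\Phi-1)\varphi$. Then $(H-E)f=[H_0,e^\Phi]\varphi$. The finite hopping range gives $\|[H_0,e^\Phi]e^{-\Phi}\|\le C_0\Gamma$. So $g\|f\|\le C_0\Gamma(\|f\|+1)$, which implies $\|f\|\le1$ and Eq. (14).

**Lemma 3.** *Let $\mathbf e_1,\mathbf e_2$ be mirrors bounding a sector $\Sigma$, with row spacings $d_i\ge R^{-1/3}$. Put $\ell_i=\sqrt{Rd_i}$, $d=\min d_i$ and $\ell=\sqrt{Rd}$. Let $\psi$ be normalized and supported in $\Sigma$, within $\ell/32$ of the circle $|\mathbf r|=R$ and farther than $3\ell_i$ from $R\mathbf e_i$. Then, for large $R$,*

$$
\|\mathbb 1_{\Sigma^c}\,e^{-iHt}\psi\|\le CR^2(1+|t|)\,e^{-cd\ell}. \tag{15}
$$

*The constants depend only on $H_0$ and $F$.*

*Proof.* Write $\xi=|\mathbf r|-R$. The potential in Eq. (2) is $F\xi(1+\xi/2R)$, whose magnitude is at least $F|\xi|/2$. Note that $R^{1/3}\le\ell\le C\sqrt R$.

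*Energy windows.* If $f$ is supported in $|\xi|\le\ell/24$, then $\|Hf\|\le(F\ell/16)\|f\|$. Each application of $H$ enlarges the support by at most $a$. Hence $\|H^m\psi\|\le(F\ell/16)^m$ for $m\le\ell/(96a)$, and the part of $\psi$ with $|E|>F\ell/10$ has norm at most $Ce^{-c\ell}$.

Take a partition of unity by tent functions $f_I(E)$, supported on intervals $I$ with centers $E_I$ and half-width $Fd/32$. Keep the intervals contained in $|E|\le F\ell/8$. There are at most $8\ell/d$ of them, and

$$
\psi=\sum_If_I(H)\psi+O(e^{-c\ell}). \tag{16}
$$

The spectrum of $H$ is discrete. By the min–max principle, each $I$ contains at most $CR^2$ eigenvalues. Let $\varphi$ be a normalized eigenfunction with $E\in I$.

*Radial decay.* In the region $|\xi|\ge\ell/2$, the potential differs from $E$ by at least $F\ell/8\ge\|H_0\|+1$. Equation (14) with $g=1$ gives

$$
\|\mathbb 1_{|\xi|\ge\ell}\,\varphi\|\le2e^{-c\ell}. \tag{17}
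$$

*Forbidden rings.* For the mirror $\mathbf e_i$, Eq. (4) reads $H=K+W(\rho)$, with

$$
\rho=|\mathbf r-R\mathbf e_i|,\qquad W(\rho)=\tfrac12Fd_i(\rho/\ell_i)^2 .
$$

Since the gap repeats, we can choose $\mu$ at distance at least $Fd_i/8$ from the spectrum of $K$, with $2Fd_i\le E_I-\mu<3Fd_i$. Define $\rho_i$ by $W(\rho_i)=E_I-\mu$. Then $2\ell_i\le\rho_i<\sqrt6\,\ell_i$.

On the ring $|\rho-\rho_i|\le\ell_i/80$ we have $|W(\rho)-W(\rho_i)|\le Fd_i/32$. For $f$ supported there,

$$
\|(H-E)f\|\ge\|(K-\mu)f\|-\tfrac1{16}Fd_i\|f\|\ge\tfrac1{16}Fd_i\|f\| .
$$

Equation (14) now gives

$$
\|\mathbb 1_{|\rho-\rho_i|\le a}\,\varphi\|\le Ce^{-cd\ell}. \tag{18}
$$

*An almost conserved region.* Let $\chi_I$ project onto $\Sigma$ with the two disks $|\mathbf r-R\mathbf e_i|\le\rho_i$ removed. Then $\chi_I\psi=\psi$ and $\mathbb 1_{\Sigma^c}\chi_I=0$.

The commutator $[H,\chi_I]=[H_0,\chi_I]$ is bounded and acts only within distance $a$ of the boundary of this region. The boundary consists of arcs, to which Eq. (18) applies, and pieces of rays with $|\xi|\ge2\ell$, to which Eq. (17) applies. Therefore

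$$
\sum_{E_n\in I}\|[H,\chi_I]\varphi_n\|^2\le CR^2e^{-2cd\ell}. \tag{19}
$$

Finally let $q(E)=f_I(E)e^{-iEt}$, whose Lipschitz constant is at most $|t|+32/(Fd)$. In the eigenbasis of $H$,

$$
\big|\langle\varphi_m|[q(H),\chi_I]|\varphi_n\rangle\big|\le\Big(|t|+\frac{32}{Fd}\Big)\big|\langle\varphi_m|[H,\chi_I]|\varphi_n\rangle\big| .
$$

The left side vanishes unless $E_m$ or $E_n$ lies in $I$. Equation (19) thus bounds the Hilbert–Schmidt norm of $[q(H),\chi_I]$, and

$$
\|\mathbb 1_{\Sigma^c}\,q(H)\psi\|=\|\mathbb 1_{\Sigma^c}[q(H),\chi_I]\psi\|\le CR\,(|t|+1/d)\,e^{-cd\ell}.
$$

Summing over $I$ in Eq. (16), with $\ell/d\le R^{2/3}$ and $1/d\le R^{1/3}$, gives Eq. (15). ∎

### D. Freezing of the angle

For Theorem 2(a), fix a finite set of mirrors that meets every arc of length $\delta/4$. Given $\theta_0$, choose one mirror on each side, at angular distance between $3\delta/4$ and $\delta$. Their row spacings do not depend on $R$, so $\ell_i$ and $d\ell$ are of order $\sqrt R$. Lemma 3 applies for large $R$, uniformly in $\theta_0$. Decreasing $c$ absorbs the prefactor $CR^2$ and gives Eq. (11).

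For part (b), use the primitive vectors $m\mathbf G\pm\mathbf G'$. For large $m$, their angles from $\mathbf e$ are asymptotic to $\pm b/(m|\mathbf G|)$, and their row spacings to $2\pi/(m|\mathbf G|)$. By Lemma 2 they are mirrors, and only the exceptional set of $\mathbf e$ has to be avoided.

Take $m=\lceil2bR^\gamma/|\mathbf G|\rceil$. The two mirrors then lie within the angle $R^{-\gamma}$ of $\mathbf e$, at a distance of order $R^{1-\gamma}$ from the packet. The lengths $\ell_i$ are of order $R^{(1-\gamma)/2}$, so $R^{1/3}\ll\ell_i\ll R^{1-\gamma}$. Lemma 3 applies with $d\ell$ of order $R^{(1-3\gamma)/2}$, which gives Eq. (12). ∎

## V. Summary and discussion

We have determined the transverse motion of a wavepacket on a two-band lattice in a weak trap at fixed force. Along a lattice direction, the motion up to times of order $V_0^{-1/2}$ is a weighted average of pendulum trajectories in the Wannier–Stark bands. This gives the extended semiclassics of Ref. [4] a closed form that includes both bands and has a controlled error. For all but countably many forces, the angle then remains frozen for exponentially long times, in every direction. The orbit obtained from a single Chern band is absent from the exact dynamics in this limit.

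The results are asymptotic. We have not computed how large $R$ must be, or identified the exceptional forces, so we do not claim that freezing is visible at the particular parameters of Ref. [4]. For small $F$ the reflection relies on weak interband tunneling. We therefore expect, but have not proved, that the required radius grows exponentially with $1/F$. This would be consistent with the orbits seen at moderate sizes in Ref. [11].

Three questions remain open. The proof of Lemma 1 uses the $SU(2)$ structure, and we do not know whether its conclusion holds for every model with three or more bands. We have not shown that the exponent $\sqrt R$ in Eq. (11) is optimal. Finally, Theorem 2 extends by linearity to the density of noninteracting clouds, but collisions could carry particles across the forbidden rings.

## Appendix: Error estimate for the two-band semiclassics

We prove Theorem 1. Write $Y=\epsilon y$, so that $H=K+\frac12Y^2+\frac12\epsilon^2x^2$.

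*Moments.* The potential commutes with position and the hopping has finite range, so $\|(x^2+y^2)\psi(t)\|\le C(1+t)^2$. For $\tau\le\tau_0$, the norms $\|Y^2\psi(t)\|$ and $\|\epsilon^2x^2\psi(t)\|$ are therefore bounded. Conservation of $\|H\psi\|$ then bounds $\|x\psi(t)\|$.

*Observables.* To a covariant matrix function $A(\mathbf k,Y)$ we associate the Weyl-ordered operator

$$
\hat A_{ll'}=\int_{\mathbf k}A_{\sigma\sigma'}\Big(\mathbf k,\epsilon\frac{y_l+y_{l'}}2\Big)e^{i\mathbf k\cdot(\mathbf r_l-\mathbf r_{l'})},
$$

where $\sigma,\sigma'$ are the sublattices of the sites $l,l'$. Its expectation in $\psi(t)$ is written $\langle A\rangle$.

The kernel decays faster than any power of $|\mathbf r_l-\mathbf r_{l'}|$. By the Schur test and the moment bounds, $\langle A\rangle$ is bounded if $A$ and finitely many of its derivatives grow at most quadratically in $Y$. For functions of at most linear growth, Taylor expansion in $Y$ shows that $\hat A\hat B$ and $\widehat{AB}$ have the same expectation up to $O(\epsilon)$.

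The commutators $[x,\hat A]$ and $[\frac12Y^2,\hat A]$ correspond exactly to $i\partial_sA$ and $i\epsilon Y\partial_\kappa A$. Taylor expansion shows that $[H_0,\hat A]$ corresponds to $[h,A]-\frac{i\epsilon}2\{v,\partial_YA\}+O(\epsilon^2)$, where the braces denote an anticommutator. For $A$ of at most linear growth we obtain

$$
\frac{d\langle A\rangle}{d\tau}=\Big\langle\partial_\tau A+\frac1\epsilon\mathcal LA+\frac12\{v,\partial_YA\}-Y\partial_\kappa A\Big\rangle+O(\epsilon). \tag{A1}
$$

The contribution of $\frac12\epsilon^2x^2$ is part of the remainder because $\|x\psi(t)\|$ is bounded. Multiplying by $\epsilon$ and integrating gives, for $\tau_1\le\tau_0$,

$$
\int_0^{\tau_1}\langle\mathcal LA\rangle\,d\tau=O(\epsilon), \tag{A2}
$$

provided $\partial_\tau A$ grows at most quadratically. All remainders involve only finitely many derivatives. For functions containing $\zeta$ or $S$ they become $O(\epsilon\eta^{-p})$, after enlarging $p$.

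*Transport.* Fix $\tau_1$. Let $a_j(\tau,\kappa,Y)$ be the value of $f$ reached by following the flow (9) from $(\kappa,Y)$ for a time $\tau_1-\tau$. Then

$$
\partial_\tau a_j-Y\partial_\kappa a_j+E_j'\partial_Ya_j=0 .
$$

The derivatives of $a_j$ in $(\kappa,Y)$ are bounded, and so is $a_1-a_2$.

The function $A=\sum_ja_jP_j$ is covariant, since an exchange of labels acts on $a_j$ and $P_j$ together. It satisfies $\mathcal LA=0$. Inserting Eqs. (6) and (7) into Eq. (A1) gives

$$
\frac{d\langle A\rangle}{d\tau}=\Big\langle\mathcal L\Big(\tfrac12\{Z,\partial_YA\}-(a_1-a_2)YS\Big)\Big\rangle-\big\langle\zeta Y(a_1-a_2)\partial_\kappa P_1\big\rangle+O(\epsilon).
$$

By Eq. (A2), the first term integrates to $O(\epsilon\eta^{-p})$. By the product rule above and the Cauchy–Schwarz inequality, the second is at most $C[\langle\zeta^2Y^2\rangle+C\epsilon\eta^{-p}]^{1/2}$ in magnitude, as long as $\epsilon\eta^{-p}\le1$.

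*Time spent near crossings.* Let $\overline{\zeta^2}=O(\eta)$ be the mean of $\zeta^2$. Choose a $b$-periodic function $g(\kappa)=O(\eta)$ with $g'=\zeta^2-\overline{\zeta^2}$. Equation (A1) for the scalar function $gY$ reads

$$
\frac{d\langle gY\rangle}{d\tau}=\langle gv\rangle-\langle\zeta^2Y^2\rangle+\overline{\zeta^2}\,\langle Y^2\rangle+O(\epsilon\eta^{-p}).
$$

Since $\langle gY\rangle$ and $\langle gv\rangle$ are $O(\eta)$, integration gives

$$
\int_0^{\tau_1}\langle\zeta^2Y^2\rangle\,d\tau\le C(\eta+\epsilon\eta^{-p}).
$$

With $\eta=\epsilon^{1/(p+1)}$, the total change in $\langle A\rangle$ is $O(\epsilon^{1/(2p+2)})$. If there are no crossings, we take $\zeta=0$ and the change is $O(\epsilon)$.

At $\tau=\tau_1$ we have $A=f(Y)$. At $\tau=0$ we have $\|Y\psi\|=O(\epsilon)$, so $A(\mathbf k,Y)$ can be replaced by $A(\mathbf k,0)$ with error $O(\epsilon)$. The expectation of $A(\mathbf k,0)$ is the sum in Eq. (10). ∎
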